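\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\weq}{\omega^{\mathrm{eq}}}
\newcommand{\Graph}{\operatorname{Graph}}

\begin{document}

\title[A short proof of the path group construction]
{The graph is a kernel: a short proof of the path group construction
of Lie group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vizman integrates a Lie algebra $2$-cocycle with discrete periods by
dividing an explicit extension of the path group by the graph of an
explicit map. We give a short proof of her theorem. The extension of the
path group acts on a set by a one-line formula, and the graph is the
kernel of this action. This replaces the separate verifications that the
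product is associative, that the graph is a subgroup, and that it is
normal.
\end{abstract}

\maketitle

\section{The theorem}

Lie groups are modelled on locally convex spaces \cite{Mil,GN}. Let $G$
be a connected Lie group with Lie algebra $\fg$ and universal cover
$\tilde G$. Let $\fa$ be a smooth $G$-module, sequentially complete as in
\cite{Ne} so that $\fa$-valued integrals exist. A continuous cocycle
$\omega\in Z^2(\fg,\fa)$ defines the Lie algebra $\fa\rtimes_\omega\fg$,
with bracket
\[
[(a,\xi),(b,\zeta)]
=\bigl(\xi b-\zeta a+\omega(\xi,\zeta),\,[\xi,\zeta]\bigr),
\]
and the $2$-form $\weq_x(x\xi,x\zeta)=x\,\omega(\xi,\zeta)$ on $G$. The
\emph{period group} $\Pi_\omega$ consists of the integrals of $\weq$ over
piecewise smooth maps $S^2\to G$.

Let $\Gamma\subseteq\fa^G$ be a discrete subgroup containing
$\Pi_\omega$, and write the smooth $G$-module $A=\fa/\Gamma$ additively.
Put $I=[0,1]$. For a smooth square $\sigma\colon I^2\to G$ let
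\[
S(\sigma)=\int_{I^2}\sigma^*\weq+\Gamma\ \in A .
\]
By the definition of $\weq$ we have $S(x\sigma)=xS(\sigma)$ for $x\in G$.

Let $PG$ be the Lie group of smooth paths $f\colon I\to G$ with $f(0)=e$,
multiplied pointwise. Let $\Omega G$ be the subgroup of loops and
$\Omega_0G$ the subgroup of null-homotopic loops, so that
$\tilde G=PG/\Omega_0G$. A \emph{contraction} of $h\in\Omega_0G$ is a
smooth square $\bar h$ with $\bar h(1,\cdot)=h$ whose other three sides
are constant at $e$. Define
\[
c(f,g)=S(\sigma_{f,g}),\quad\text{where }\sigma_{f,g}(s,t)=f(s)g(st),
\qquad\text{and}\qquad
\lambda(h)=-S(\bar h).
\]
These are the maps $c$ and $\lambda$ of \cite{Vi}. Let $E=A\rtimes_cPG$
be the manifold $A\times PG$ with the product
\[
(a,f)(b,g)=\bigl(a+f(1)b+c(f,g),\,fg\bigr).
\]

\begin{theorem}[Vizman {\cite[Theorem 1]{Vi}}]
The map $c$ is a smooth group cocycle, so that $E$ is a Lie group. The map
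$\lambda\colon\Omega_0G\to A$ is well defined and smooth, and
\[
K=\Graph(\lambda)=\{(\lambda(h),h):h\in\Omega_0G\}
\]
is a normal subgroup of $E$. The quotient $E/K$ is an abelian Lie group
extension of $\tilde G$ by $A$, with Lie algebra $\fa\rtimes_\omega\fg$.
\end{theorem}

\section{Earlier proofs, and what is new}

Neeb \cite{Ne} proved that an extension with this Lie algebra exists,
using a locally smooth cocycle of van Est type. The path group model is
due to Hekmati \cite{He} and Vizman \cite{Vi}. It generalizes
constructions of Mickelsson \cite{Mic}, Murray \cite{Mu}, and Losev,
Moore, Nekrasov and Shatashvili \cite{LMNS}.

The proofs in \cite{He} and \cite{Vi} are the simplest I know. Both work
out the identities that $c$ must satisfy, and then find for each identity
a closed surface in $G$ that proves it. Vizman uses four surfaces: one for
the cocycle identity, one to define $\lambda$, one to show that $K$ is a
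subgroup, and one, combined with the conjugation formula in $E$, to show
that $K$ is normal. Hekmati divides by an equivalence relation. He uses one
surface to define it, a tetrahedron for the cocycle identity, and further
surfaces to show that the product respects the relation.

What is new here is the proof that $E$ is a group and $K$ a normal
subgroup. We use a single closed surface, the boundary of a cube, to find
a primitive $\beta$ of $S$. Then $E$ acts on the set $A\times\tilde G$ by
\[
(u,x)*(a,f)=\bigl(u+xa+\beta(xf),\,xf(1)\bigr),
\]
where paths are lifted to $\tilde G$, and \emph{$K$ is the kernel of this
action}. We verify no cocycle, coboundary or compatibility identity, and
we compute no conjugate. The argument is short because it needs
$A\times\tilde G$ only as a set. So $\beta$ may come from arbitrary
choices, and need be neither continuous nor equivariant.

The ingredients have precedents. Primitives modulo periods underlie the
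differential characters of Cheeger and Simons \cite{CS}, and Maruyama
\cite{Ma} uses them to build cocycles on symplectomorphism groups. The
action imitates parallel transport in a prequantum bundle; compare
\cite[Chapter 4]{PS} and \cite[\S3.3]{BMS}. Here no bundle or connection
has to be constructed first. Letting a group extension permute the product
of its kernel and its quotient goes back to Krasner and Kaloujnine
\cite{KK}.

Steps 1 and 2 below contain the new argument. Steps 3 and 4 supply the
routine differential calculus. The computation in Step 4 is Hekmati's,
with a chart in place of the exponential function.

\section{The proof}

\subsection*{Conventions}
Fix a diffeomorphism $\kappa\colon W\to U$ from a convex open
neighbourhood of $0\in\fg$ onto an open neighbourhood of $e\in G$, with
$\kappa(0)=e$ and $T_0\kappa=\mathrm{id}$. We use only the following
general facts from the calculus of Lie groups \cite{Mil,GN}.
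\begin{itemize}
\item The map $X\mapsto\kappa\circ X$ parametrizes $PG$ and $\Omega G$
near $e$ by paths and loops in $W$ starting at $0$. A map from a manifold
$M$ to $PG$ or $\Omega G$ is smooth if and only if the associated map
$M\times I\to G$ is smooth.
\item The integral over $I^2$ of a smooth function depends smoothly on
parameters. In particular, $c$ is smooth.
\item In a chart at the identity of a Lie group, the Lie bracket is the
mixed second derivative of the product, minus the same term with its
arguments exchanged.
\end{itemize}
As the definition of $\lambda$ presupposes, every $h\in\Omega_0G$ has a
contraction.\footnote{For completeness: cutting a continuous null-homotopy
into thin strips writes $h=h_1\cdots h_n$ with continuous loops $h_i$ in
$U$. Replace $h_1,\dots,h_{n-1}$ by uniformly close smooth loops
(Bernstein polynomials in the chart), and redefine $h_n$ so that the
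product is still $h$. Now every factor is a smooth loop $\kappa\circ X_i$
in $U$, and $\prod_i\kappa(sX_i(t))$ is a contraction of $h$.}

Lifting paths identifies $PG$ with $P\tilde G$, and $\Omega_0G$ with
$\Omega\tilde G$. The form $\weq$ pulls back to the corresponding form on
$\tilde G$. Squares lift, so $c$ and $\lambda$ are unchanged. Spheres in
$\tilde G$ project to spheres in $G$, so their integrals lie in $\Gamma$.
Hence we may assume that \emph{$G$ is simply connected}, so that
$\tilde G=G$ and $\Omega_0G=\Omega G$.

For each $x\in G$ choose any path $p_x\in PG$ ending at $x$, with $p_e$
constant.

\subsection*{Step 1: a primitive}

\begin{lemma}
There is a function $\beta\colon C^\infty(I,G)\to A$, zero on constant
paths, such that every smooth square $\sigma$ satisfies
\begin{equation}\label{prim}
S(\sigma)=\beta(\sigma(\cdot,0))+\beta(\sigma(1,\cdot))
-\beta(\sigma(\cdot,1))-\beta(\sigma(0,\cdot)).
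\end{equation}
\end{lemma}

\begin{proof}
For each smooth path $\gamma$, from $x$ to $y$ say, choose a smooth square
$D_\gamma$ with
\[
D_\gamma(0,\cdot)=e,\qquad D_\gamma(1,\cdot)=\gamma,\qquad
D_\gamma(\cdot,0)=p_x,\qquad D_\gamma(\cdot,1)=p_y .
\]
One such square is $D_\gamma(r,t)=p_x(r)\,x^{-1}\gamma(rt)\,\bar k(t,r)$,
where $\bar k$ is a contraction of the loop
$k=\gamma^{-1}x\,p_x^{-1}p_y$ (inverses are pointwise). For constant
$\gamma$ take $D_\gamma(r,t)=p_x(r)$. Put $\beta(\gamma)=S(D_\gamma)$;
this is zero for constant $\gamma$.

Given $\sigma$, map the boundary of the cube $\{(r,s,t)\in I^3\}$ to $G$
as follows. Use $\sigma$ on the face $r=1$ and the constant $e$ on the face
$r=0$. On the other four faces use the squares $D_\gamma$ of the four
sides $\gamma$ of $\sigma$. These maps agree along the edges, so they form
a piecewise smooth sphere. Its integral lies in
$\Pi_\omega\subseteq\Gamma$, which is \eqref{prim}.
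\end{proof}

\subsection*{Step 2: the graph is a kernel}
Let $x\in G$, $f,g\in PG$ and $h\in\Omega G$. In the order of
\eqref{prim}, the sides of $x\sigma_{f,g}$ are $xf$, $xf(1)g$, $xfg$ and a
constant. The second side of $x\bar h$ is $xh$, and its other sides are
constant. Therefore
\begin{align}
x\,c(f,g)&=\beta(xf)+\beta(xf(1)g)-\beta(xfg),\label{eqc}\\
x\,\lambda(h)&=-\beta(xh).\label{eql}
\end{align}
Taking $x=e$ in \eqref{eql} shows that $\lambda(h)$ does not depend on
$\bar h$.

For $(u,x)\in A\times G$ and $(a,f)\in E$ put
\[
(u,x)*(a,f)=\bigl(u+xa+\beta(xf),\,xf(1)\bigr).
\]
Equation \eqref{eqc} says exactly that
\[
(m*z)*w=m*(zw)\qquad\text{for all }m\in A\times G\text{ and }z,w\in E .
\]
An element $z=(a,f)$ is determined by its path $f$ and the map
$m\mapsto m*z$, because $(0,e)*z=(a+\beta(f),f(1))$. Multiplication of
paths and composition of maps are associative, so the product of $E$ is
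associative. Likewise $(0,e)\in E$ is a unit, since it acts trivially.
Thus $c$ is a cocycle with $c(f,e)=c(e,f)=0$. The equation
$(a,f)(b,f^{-1})=(0,e)$ has a solution $b$ depending smoothly on $(a,f)$.
So $E$ is a Lie group, and $*$ is an action of the underlying abstract
group.

An element $(a,f)$ acts trivially if and only if $f(1)=e$ and
$xa=-\beta(xf)$ for all $x$. By \eqref{eql}, this means that
$f\in\Omega G$ and $a=\lambda(f)$. Hence $K$ is the kernel of the action,
and so it is a normal subgroup.

\subsection*{Step 3: the smooth structure}
A loop $\kappa\circ X$ in $U$ has the contraction $\kappa(sX(t))$, so
\[
\lambda(\kappa\circ X)=-\int_{I^2}(\kappa^*\weq)_{sX(t)}
\bigl(X(t),s\dot X(t)\bigr)\,ds\,dt+\Gamma .
\]
Thus $\lambda$ is smooth near $e$. Replacing $X$ by $\varepsilon X$
produces a factor $\varepsilon^2$, so $T_e\lambda=0$. Since $K$ is a
subgroup, $\lambda(h_0h)=\lambda(h_0)+\lambda(h)+c(h_0,h)$. Hence
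$\lambda$ is smooth near every $h_0\in\Omega G$.

Let $\pi\colon E\to\hat G=E/K$ be the quotient map, and let
$q\colon\hat G\to G$ be the homomorphism induced by $(a,f)\mapsto f(1)$.
Over $xU$, the endpoint map $PG\to G$ has the smooth section
\[
\rho_x(x\kappa(\xi))(t)=p_x(t)\,\kappa(t\xi).
\]
Since $K$ is a graph over $\Omega G$, each coset in $q^{-1}(v)$,
$v\in xU$, contains exactly one element with path $\rho_x(v)$. So
\[
\varphi_x\colon A\times xU\to q^{-1}(xU),\qquad
\varphi_x(a,v)=\pi(a,\rho_x(v)),
\]
is a bijection. Solving $(a,f)=(\lambda(h),h)(a',\rho_x(v))$ for $a'$
gives
\begin{equation}\label{chart}
\varphi_x^{-1}\pi(a,f)=\bigl(a-\lambda(h)-c(h,\rho_x(v)),\,v\bigr),
\qquad v=f(1),\quad h=f\rho_x(v)^{-1}.
\end{equation}
This is smooth in $(a,f)$. Putting $f=\rho_y(v)$ shows that
$\varphi_x^{-1}\varphi_y$ translates $a$ by a smooth function of $v$.
Hence the $\varphi_x$ make $q\colon\hat G\to G$ a smooth principal
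$A$-bundle.

By construction $\pi$ is smooth and has smooth local sections. So
multiplication and inversion in $\hat G$ are smooth, because they are
smooth in $E$. The kernel of $q$ is $\{\pi(a,e):a\in A\}\cong A$. The
identities
\[
(b,e)(a,f)=(a+b,f),\qquad (a,f)(b,e)=(f(1)b,e)(a,f)
\]
show that multiplication by $A$ is the bundle action, and that the induced
$G$-module structure on $A$ is the given one. Thus $\hat G$ is an abelian
Lie group extension of $G$ by $A$.

\subsection*{Step 4: the Lie algebra}
Taking $st$ as a new variable gives
\[
c(f,g)=\int_0^1\!\!\int_0^s
\weq\bigl(\dot f(s)g(t),\,f(s)\dot g(t)\bigr)\,dt\,ds+\Gamma .
\]
Let $X,Y$ be smooth paths in $\fg$ starting at $0$, and take
$f=\kappa\circ(\varepsilon X)$ and $g=\kappa\circ(\eta Y)$. The integrand
is $\varepsilon\eta$ times a smooth function whose value at
$\varepsilon=\eta=0$ is $\omega(\dot X(s),\dot Y(t))$. So the mixed second
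derivative of $c$ at $(e,e)$ is $B(X,Y)=\int_0^1\omega(\dot X,Y)\,ds$, and
\[
B(X,Y)-B(Y,X)=\int_0^1\frac{d}{ds}\,\omega(X,Y)\,ds=\omega(X(1),Y(1)).
\]
The Lie algebra of $E$ therefore has the bracket
\[
[(a,X),(b,Y)]=\bigl(X(1)b-Y(1)a+\omega(X(1),Y(1)),\,[X,Y]\bigr).
\]
Identify the Lie algebra of $\hat G$ with $\fa\times\fg$ through
$\varphi_e$. We have $\rho_e(e)=e$ and $T_e\lambda=0$. Also
$T_{(e,e)}c=0$, because $c(f,e)=c(e,f)=0$. By \eqref{chart}, the
derivative of $\pi$ at the identity is therefore
$(a,X)\mapsto(a,X(1))$. This map is a surjective homomorphism of Lie
algebras, so the bracket on $\fa\times\fg$ is that of
$\fa\rtimes_\omega\fg$. The theorem is proved. \qed

\begin{remark}
The action also gives Hekmati's model. By \eqref{eql}, the stabilizer of
$(0,e)$ is $K$. So $(a,f)$ and $(b,g)$ lie in the same coset exactly when
$f$ and $g$ have the same endpoint in $\tilde G$ and
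$a+\beta(f)=b+\beta(g)$. By \eqref{prim}, this says that $b=a+S(\sigma)$
for a homotopy $\sigma$ from $g$ to $f$ with fixed endpoints. This is the
equivalence relation of \cite{He}, in the form given in
\cite[Remark 8]{Vi}.
\end{remark}

\end{document}
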